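\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof for the mean curvature flow of Killing graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lira and Wanderley proved that the mean curvature flow of Killing graphs with prescribed contact angle exists for all time, and that it converges to a minimal graph when the angle is right and there is no forcing term. We give a short proof. The graph is treated as a level set in the ambient manifold. One differentiation of the equation then shows that a function comparable to the slope satisfies a linear parabolic inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a nowhere vanishing Killing field on a Riemannian manifold $M^{n+1}$. Assume that its orthogonal distribution is integrable, and let $P$ be a leaf, with metric $\sigma$. Taking the flow parameter $s$ of $Y$ as a coordinate, we work in $M=P\times\mathbb I$ with the metric $\sigma+\gamma^{-1}ds^2$. Here $\mathbb I$ is an interval, $Y=\partial_s$, and $\gamma=|Y|^{-2}$ is a function on $P$. Fix a relatively compact domain $\Omega\subset P$ with smooth boundary $\Gamma$, and let $\nu$ be the inward unit normal of the Killing cylinder $K=\Gamma\times\mathbb I$.

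A function $u$ on $\bar\Omega\times[0,T)$ defines Killing graphs $\Sigma_t$, parametrized by $X(x,t)=(x,u(x,t))$. Let $N$ be the unit normal with $\langle N,Y\rangle>0$ and let $H$ be the corresponding mean curvature. Given $\mathcal H,u_0\in C^\infty(\bar\Omega)$ and $\phi\in C^\infty(\Gamma)$ with $|\phi|\le\phi_0<1$, we consider the problem
\begin{align}
\langle\partial_tX,N\rangle&=nH-\mathcal H &&\text{in }\Omega\times(0,T),\label{flow}\\
\langle N,\nu\rangle&=\phi &&\text{on }\Gamma\times(0,T),\label{angle}\\
u(\cdot,0)&=u_0 &&\text{in }\bar\Omega.\label{initial}
\end{align}
Solutions are understood to be continuous on $\bar\Omega\times[0,T)$ and smooth on $\bar\Omega\times(0,T)$. We call $u_0$ \emph{compatible} if it satisfies (\ref{angle}), but we do not assume this.

Longtime existence presupposes that $Y$ is complete: in the product $P\times(-1,1)$, with $\phi=0$, $\mathcal H=-1$ and $u_0=0$, the solution $u=t$ leaves $M$. Since the metric always extends to $P\times\mathbb R$, we take $\mathbb I=\mathbb R$. When $\phi=0$ and $\mathcal H=0$ the solution stays between $\min u_0$ and $\max u_0$, so in that case any $\mathbb I$ is allowed.

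Our purpose is to give a simple proof of the main theorem of Lira and Wanderley \cite{LW}.

\begin{theorem}\label{main}
Problem {\rm(\ref{flow})--(\ref{initial})} has a unique solution $u:\bar\Omega\times[0,\infty)\to\mathbb R$. If $\phi=0$ and $\mathcal H=0$, then $u(\cdot,t)$ converges in $C^\infty(\bar\Omega)$ to a constant. In particular, $\Sigma_t$ converges to a minimal graph that meets $K$ orthogonally.
\end{theorem}

The Euclidean case goes back to Huisken \cite{Hu} and Guan \cite{Gu}. Riemannian products were treated by Calle and Shahriyari \cite{CS} and by Zhou \cite{Zh}, and translating Killing graphs by Weng \cite{We}. The shortest earlier argument that we know is that of Casteras, Heinonen, Holopainen and Lira \cite{CHHL}, which covers products with $\mathcal H=0$ and takes its evolution equations from \cite{Zh}. Following Korevaar \cite{Ko} and Guan, both \cite{LW} and \cite{CHHL} maximize $e^{\beta u}Q$, where $Q$ is the slope corrected by the contact angle and by the distance to $\Gamma$. They choose adapted coordinates at a boundary maximum, and they substitute the critical point equations back into the computation, both at the boundary and in the interior. In \cite{LW} the warping function also produces a long list of further terms.

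We keep the function $Q$ and make two changes. First, we differentiate the level set equation in $M$ instead of the graph equation in $P$. No derivative of $\gamma$ has to be tracked, and Lemma \ref{key} takes the place of the appendix of \cite{LW}. Second, we observe that $Q$ alone satisfies
\[
\mathcal LQ<\lambda Q\quad\text{in the interior},\qquad \mu(Q)>0\quad\text{on }K,
\]
where $\mathcal L$ is the linearized operator, $\lambda$ is a constant and $\mu$ points inwards. These inequalities hold at every point. They give $Q\le Ce^{\lambda t}$, and hence longtime existence, with no weight $e^{\beta u}$. That weight is needed only for convergence, where $\phi=0$ and the angle correction is absent. The delicate mixed term between the weight and the correction therefore never arises.

Several ingredients are borrowed. The angle correction goes back to Ural'tseva \cite{Ur}. Bernstein estimates with a boundary multiplier and a factor $e^{-\lambda t}$ were used by Jang, Kwon, Mitake and Tran \cite{JKMT} for the Euclidean level set flow with a right angle. Related Euclidean estimates with capillary conditions are in \cite{Ja,EJ}. The last step of the convergence proof is due to Altschuler and Wu \cite{AW}.

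Section \ref{fundamental} contains the basic computation. Sections \ref{height}, \ref{boundary} and \ref{interior} give the height, boundary and interior estimates, and Section \ref{asymptotic} proves convergence. At the very end we show that a few more lines recover the second theorem of \cite{LW}. They are not needed for Theorem \ref{main}.

\begin{theorem}\label{second}
If {\rm(\ref{flow})--(\ref{angle})} has a time-independent solution $v\in C^\infty(\bar\Omega)$, then $u(\cdot,t)-v$ converges in $C^\infty(\bar\Omega)$ to a constant.
\end{theorem}

\section{Fundamental equations}\label{fundamental}

We extend functions and vector fields from $\bar\Omega$ to $\bar\Omega\times\mathbb R$ so that they are \emph{invariant} under translations in $s$. The connections of $P$ and $M$ are $\nabla$ and $\bar\nabla$. Subscripts $i,j,k,l$ denote covariant derivatives in an orthonormal frame of $M$, and repeated indices are summed. Constants $C$, and those implicit in $O(\cdot)$, depend only on $\Omega$, the metric, $\phi$ and $\mathcal H$.

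Put
\[
U=s-u,\qquad W=|\bar\nabla U|=\sqrt{\gamma+|\nabla u|^2},\qquad N=\frac{\bar\nabla U}{W}=\frac{\gamma Y-\nabla u}{W},\qquad g^{ij}=\delta^{ij}-N^iN^j .
\]
The level sets of $U(\cdot,t)$ are the translates of $\Sigma_t$, and the invariant field $N$ is their unit normal. Their Weingarten map $A=-\bar\nabla N|_{N^\perp}$ satisfies $|A|^2=g^{ij}\langle\bar\nabla_iN,\bar\nabla_jN\rangle$. Since $nH=-\operatorname{div}_MN=-g^{ij}U_{ij}/W$ and $\langle\partial_tX,N\rangle=u_t/W$, equation (\ref{flow}) becomes
\begin{equation}\label{level}
U_t=g^{ij}U_{ij}+\mathcal HW .
\end{equation}
We use two operators, acting on functions and on vector fields:
\[
L=\partial_t-g^{ij}\bar\nabla_i\bar\nabla_j-\mathcal H\bar\nabla_N,\qquad
\mathcal L=L+\frac2W\,g^{ij}W_i\bar\nabla_j .
\]
The second is the linearization of (\ref{level}). By the product rule,
\begin{equation}\label{product}
\mathcal L(Wf)=f\,\mathcal LW+W\,Lf .
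\end{equation}
The coefficients of $L$ are bounded and translations in $s$ are isometries. Hence $Lf=O(1)$ for any fixed smooth invariant function or field $f$ that does not depend on $t$. Likewise $Ls=O(1)$, because $\bar\nabla s=\gamma Y$ is invariant. Equation (\ref{level}) says that $LU=0$, so
\begin{equation}\label{Lu}
Lu=Ls=O(1).
\end{equation}

\begin{lemma}\label{key}
We have $W^{-1}\mathcal LW=-|A|^2+O(1)$ and $LN=|A|^2N+O(1)$.
\end{lemma}

\begin{proof}
Differentiate (\ref{level}), using $W_k=N^lU_{lk}$ and $\bar\nabla_kN^i=g^{il}U_{lk}/W$:
\[
U_{kt}=g^{ij}U_{ijk}-\frac2W\,g^{il}W_iU_{lk}+\mathcal HN^lU_{lk}+\mathcal H_kW .
\]
By the Ricci identity, $U_{ijk}=U_{kij}+O(W)$. Therefore $\mathcal L(\bar\nabla U)=O(W)$. Since $\bar\nabla U=WN$, formula (\ref{product}) turns this into
\begin{equation}\label{one}
(W^{-1}\mathcal LW)\,N+LN=O(1).
\end{equation}
Applying $L$ to $|N|^2=1$ gives $\langle LN,N\rangle=|A|^2$. The $N$-component of (\ref{one}) is thus the first assertion, and substituting it in (\ref{one}) gives the second.
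\end{proof}

In terms of $u$, equations (\ref{flow}) and (\ref{angle}) have the form
\begin{equation}\label{nonpar}
u_t=\operatorname{tr}\big(a(x,\nabla u)\nabla^2u\big)+b(x,\nabla u),\qquad B(x,\nabla u):=\langle\nabla u,\nu\rangle+\phi W=0 .
\end{equation}
The coefficients are smooth, $a=I-W^{-2}\,\nabla u\otimes\nabla u$ is positive definite, and the boundary condition is oblique: $\langle\partial_pB(x,p),\nu\rangle\ge1-\phi_0$ for all $p$. Like the earlier proofs, ours uses the following standard facts about such problems; see \cite{Li}, in particular Chapters VIII and XIII.

\begin{itemize}
\item[(P1)] If $u_0$ is compatible, there is a solution on a maximal interval $[0,T)$. It is $C^{2,1}$ up to $t=0$, and smooth there if the compatibility conditions of all orders hold. If $T<\infty$, then $|u|+|\nabla u|$ is unbounded.
\item[(P2)] If $|u|+|\nabla u|\le R$ on $\bar\Omega\times[t-\delta,t]$, then each derivative of $u$ at time $t$ is bounded on $\bar\Omega$ in terms of its order, $R$, $\delta$ and the coefficients of (\ref{nonpar}).
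\end{itemize}

\section{Height estimates}\label{height}

\begin{proposition}\label{comparison}
Let $u$ and $\tilde u$ solve {\rm(\ref{flow})--(\ref{angle})}. Then $\max_{\bar\Omega}(u-\tilde u)(\cdot,t)$ is nonincreasing in $t$. If it is constant on an open time interval, then $u-\tilde u$ is constant on that interval. Moreover, if $u_0$ is compatible, then $|u-u_0|\le c_0t$ for a constant $c_0$ depending on $u_0$.
\end{proposition}

\begin{proof}
By (\ref{nonpar}) and the mean value theorem, $u-\tilde u$ solves a linear parabolic equation for $t>0$, with a homogeneous oblique boundary condition. Neither has a term of order zero. The first two assertions follow from the strong maximum principle and Hopf's lemma \cite[Chapter II]{Li}. For large $c_0$, the functions $u_0+c_0t$ and $u_0-c_0t$ are a supersolution and a subsolution satisfying (\ref{angle}). The same comparison gives the last assertion.
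\end{proof}

In particular, solutions of (\ref{flow})--(\ref{initial}) are unique.

\section{Boundary gradient estimates}\label{boundary}

Fix a smooth function $d\ge0$ on $\bar\Omega$ with $d=0$ and $\nabla d=\nu$ on $\Gamma$. Fix also a smooth vector field $Z$ on $\bar\Omega$ with $|Z|\le\phi_0$ and $Z=\phi\nu$ on $\Gamma$, taking $Z=0$ if $\phi=0$. For $\alpha>0$, let
\[
h=1+\alpha d-\langle Z,N\rangle,\qquad Q=Wh=(1+\alpha d)W-\langle Z,\bar\nabla U\rangle .
\]
Along $K$, the vector $\mu=\nu-\phi N$ is orthogonal to $N$. It points inwards, since $\langle\mu,\nu\rangle=1-\phi^2>0$.

\begin{proposition}\label{boundary-prop}
There is a constant $\alpha$, independent of $u$, such that $\mu(Q)\ge W$ on $K$ for $t>0$.
\end{proposition}

\begin{proof}
The vector $\tau=N-Z=N-\phi\nu$ is tangent to $K$. As $d=0$ on $K$ and $\mu(W)=\bar\nabla^2U(\mu,N)$, we have
\[
\mu(Q)=\alpha(1-\phi^2)W+\bar\nabla^2U(\tau,\mu)-W\langle\bar\nabla_\mu Z,N\rangle .
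\]
Both $\mu$ and $\bar\nabla_\tau N$ are orthogonal to $N$. Differentiating $\langle N,\nu\rangle=\phi$ along $\tau$, we therefore get
\[
\bar\nabla^2U(\tau,\mu)=W\langle\bar\nabla_\tau N,\mu\rangle=W\langle\bar\nabla_\tau N,\nu\rangle
=W\big(\tau(\phi)-\langle N,\bar\nabla_\tau\nu\rangle\big)=O(W).
\]
So $\mu(Q)\ge(\alpha(1-\phi_0^2)-C)W$ with $C$ independent of $\alpha$. Take $\alpha$ large.
\end{proof}

We fix this $\alpha$. Then $1-\phi_0\le h\le C$, so $Q$ is comparable to $W$.

\section{Interior gradient estimates}\label{interior}

\begin{proposition}\label{interior-prop}
We have $W^{-1}\mathcal LQ\le-|A|^2+C(1+|A|)$. In particular $\mathcal LQ<\lambda Q$ for a constant $\lambda$ independent of $u$.
\end{proposition}

\begin{proof}
By Lemma \ref{key},
\[
Lh=\alpha Ld-\langle LZ,N\rangle-\langle Z,LN\rangle+2g^{ij}\langle\bar\nabla_iZ,\bar\nabla_jN\rangle=-|A|^2\langle Z,N\rangle+O(1+|A|).
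\]
Using (\ref{product}) and Lemma \ref{key} once more,
\[
W^{-1}\mathcal LQ=Lh-|A|^2h+O(1)=-(1+\alpha d)|A|^2+O(1+|A|).
\]
The right side is bounded above by a constant, and $W\le Q/(1-\phi_0)$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{main}]
Suppose first that $u_0$ is compatible. Let $u$ be the maximal solution given by (P1), and let $T^*<T$. The invariant function $e^{-\lambda t}Q$ attains a maximum over $\bar\Omega\times\mathbb R\times[0,T^*]$. Suppose this happens at a positive time. By Proposition \ref{boundary-prop} the point is not on $K$. Hence $\mathcal L(e^{-\lambda t}Q)\ge0$ there, which contradicts Proposition \ref{interior-prop}. The maximum is therefore attained at $t=0$, and
\begin{equation}\label{gradient}
W(\cdot,t)\le Ce^{\lambda t}\max_{\bar\Omega}W(\cdot,0).
\end{equation}
Together with Proposition \ref{comparison} and (P1), this gives $T=\infty$.

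Now let $u_0$ be arbitrary. By obliqueness, the equation $B(x,\nabla u_0+f\nu)=0$ defines a smooth function $f$ on $\Gamma$, which we extend smoothly to $\bar\Omega$. The functions $u_0+\varepsilon f\sin(d/\varepsilon)$ are compatible. As $\varepsilon\to0$ they tend uniformly to $u_0$, with uniformly bounded gradients. The corresponding solutions converge uniformly by Proposition \ref{comparison}, and smoothly for $t>0$ by (\ref{gradient}) and (P2). Their limit solves (\ref{flow})--(\ref{initial}).
\end{proof}

\section{Asymptotic behavior}\label{asymptotic}

Restarting the flow at $t=1$, we may assume that $u$ is smooth up to $t=0$. Let $\xi$ be the component of $\bar\nabla u$ orthogonal to $N$. Since $\bar\nabla u=\gamma Y-WN$,
\[
\xi=\gamma Y-\frac{\gamma}{W}N,\qquad g^{ij}u_iu_j=|\xi|^2=\gamma\Big(1-\frac{\gamma}{W^2}\Big).
\]
For a constant $\beta>0$, formula (\ref{product}) gives
\begin{equation}\label{weight}
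\frac{\mathcal L(e^{\beta u}Q)}{e^{\beta u}W}=\frac{\mathcal LQ}{W}+\beta h\,Lu-2\beta\,\xi(h)-\beta^2h|\xi|^2 .
\end{equation}

\begin{proof}[Proof of the second part of Theorem \ref{main}]
Let $\phi=0$ and $\mathcal H=0$. Each leaf $P\times\{c\}$ is fixed by the isometry $s\mapsto2c-s$, so it is totally geodesic. It is also orthogonal to $K$. Thus constants are solutions, and Proposition \ref{comparison} gives $\min u_0\le u\le\max u_0$.

We claim that $W$ is bounded. Here $h=1+\alpha d\ge1$, so $\xi(h)=O(1)$. By (\ref{Lu}) and Proposition \ref{interior-prop}, the right side of (\ref{weight}) is at most $C(1+\beta)-\beta^2|\xi|^2$. Fix $\beta$ so large that this is negative wherever $W^2\ge2\gamma$, that is, wherever $|\xi|^2\ge\gamma/2$. On $K$ we have $\mu=\nu$ and $\nu(u)=0$, so $\mu(e^{\beta u}Q)>0$. A maximum point of $e^{\beta u}Q$ over $0\le t\le T^*$ therefore has $t=0$ or $W^2<2\gamma$. Since $u$ is bounded, this bounds $e^{\beta u}Q$, and hence $W$, independently of $T^*$.

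By (P2), all derivatives of $u$ are now bounded for $t\ge1$. We finish as in \cite{AW}. The nonincreasing function $\max u(\cdot,t)$ has a limit $c$. Given $t_j\to\infty$, a subsequence of $u(\cdot,t_j+\cdot)$ converges smoothly on $\bar\Omega\times[-1,1]$ to a solution whose maximum equals $c$ at every time. By Proposition \ref{comparison} with $\tilde u=0$, that solution is the constant $c$. The sequence was arbitrary, so $u(\cdot,t)\to c$ in $C^\infty(\bar\Omega)$.
\end{proof}

This completes the proof of Theorem \ref{main}. For Theorem \ref{second} the mixed term $\xi(h)$ has to be estimated, and the symmetry of $A$ suffices for this.

\begin{proof}[Proof of Theorem \ref{second}]
Comparison with $v$ shows that $u$ is bounded. It is enough to bound $W$ at a maximum point of $e^{\beta u}Q$ with $t>0$. Then $W$ is bounded everywhere, and the last paragraph of the preceding proof applies to $u-v$.

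On $K$ we have $Q\le W$ and $\mu(u)=\langle\mu,\xi\rangle=-\phi\gamma/W$. So $\mu(e^{\beta u}Q)\ge e^{\beta u}(W-\beta\gamma)$, and $W\le\beta\gamma$ at a boundary maximum.

In the interior, put $z=\langle Z,N\rangle$ and $\zeta=Z-zN$. Then $\xi(h)=\langle A\xi,\zeta\rangle+O(1)$. As $A$ is symmetric, $|\langle A\xi,\zeta\rangle|\le m|A|$, where $m=O(1)$ is the norm of the symmetric part of $\xi\otimes\zeta$:
\[
2m^2=|\xi|^2|\zeta|^2+\langle\xi,\zeta\rangle^2,\qquad \langle\xi,\zeta\rangle=-\gamma z/W .
\]
Use (\ref{Lu}) and Proposition \ref{interior-prop} in (\ref{weight}), and complete the square in $|A|$. The right side of (\ref{weight}) is then at most $\beta^2(m^2-h|\xi|^2)+C(1+\beta)$. Since $h\ge1-z$, we have $|\zeta|^2-2h\le\phi_0^2-1-(1-z)^2$, and so
\[
2(m^2-h|\xi|^2)\le-(1-\phi_0^2)\gamma+2\gamma^2/W^2 .
\]
For large $\beta$, it follows that $W^2\le4\gamma/(1-\phi_0^2)$ at an interior maximum.
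\end{proof}

\end{document}
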